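\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\uF}{\underline{\mathbb F}_p}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\St}{\mathcal A}
\newcommand{\tE}{\widetilde E}
\newcommand{\HH}{\mathrm H}
\newcommand{\MUR}{MU_{\mathbb R}}
\DeclareMathOperator{\Res}{Res}
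\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator*{\colim}{colim}

\title{The Segal conjecture for pure spectra and relative norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Segal conjecture for every bounded-below genuine $G$-spectrum
that is homologically pure. For a $p$-group this means that its mod~$p$ Bredon
homology is free on regular slice cells. All norms $N_e^GX$ are pure, so this
contains the generalized Segal conjecture recently proved by Nikolaus.
We also treat the norms $N_H^GX$ of arbitrary bounded-below genuine
$H$-spectra, and determine exactly the families of subgroups for which they
all satisfy a completion theorem. No finiteness hypotheses are needed.
The proof combines a rigidity theorem for the Borel cohomology of pure spectra
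with a reduction to the Singer construction for $C_p$.

As an application, the norm $N_{C_2}^G\MUR$ of Real bordism satisfies the
Segal conjecture for every finite group $G$ and every subgroup $C_2\le G$.
\end{abstract}

\tableofcontents

\section{Introduction}

By Carlsson's solution~\cite{Car} of the Segal conjecture, the genuine
equivariant sphere can be recovered, up to completion, from its underlying
spectrum with group action. Nikolaus~\cite{Nik} has recently shown that the same
is true of the Hill--Hopkins--Ravenel norm $N_e^GX$ of every bounded-below
spectrum $X$. We show here that only one homological feature of the norm
matters. It is the mod~$p$ version of Hill's homological purity
\cite[Definition~4.2]{Hill}.

\begin{defn}\label{def:pure}
Let $G$ be a finite $p$-group and $\uF$ the Eilenberg--MacLane spectrum of the
constant Mackey functor. A genuine $G$-spectrum $Y$ is \emph{pure} if there is
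an equivalence of $\uF$-modules
\begin{equation}\label{eq:pure}
 \uF\otimes Y\simeq\uF\otimes\bigoplus_{i\in I}\Ind_{K_i}^GS^{n_i\rho_{K_i}}
\end{equation}
for some set $I$, subgroups $K_i\le G$ and integers $n_i$. Here $\rho_K$ is the
real regular representation. For an arbitrary finite group, $Y$ is \emph{pure}
if its restrictions to all Sylow subgroups are pure.
\end{defn}

\begin{thm}\label{thm:tate}
Let $G$ be a non-trivial finite $p$-group and $Y$ a bounded-below pure
$G$-spectrum. Then the canonical map
\[
 \Phi^GY\longrightarrow Y^{\varphi G}
\]
from geometric fixed points to the proper Tate construction is a $p$-completion.
\end{thm}

We deduce this from a statement for all finite groups. Write $I(G)$ for the
augmentation ideal of the Burnside ring $A(G)$.

\begin{thm}\label{thm:main}
Let $G$ be a finite group and $Y$ a bounded-below pure $G$-spectrum. Then
$Y^\wedge_{I(G)}$ is Borel-complete. In particular,
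$(Y^G)^\wedge_{I(G)}\simeq Y^{hG}$.
\end{thm}

Every norm $N_e^GX$ is pure (Lemma~\ref{lem:closure}), and for $Y=N_e^GX$ these
two statements are Theorems~1.1 and~1.2 of~\cite{Nik}. There are many other pure
spectra. They include Real bordism and the suspension spectra of conjugation
spaces of finite type, and they are closed under sums, tensor products and
all norms.

Our proof works with norms from arbitrary subgroups, and it shows that the
spectrum being normed need not satisfy any form of the Segal conjecture itself.

\begin{thm}\label{thm:relative}
Let $H$ be a proper subgroup of a finite $p$-group $G$. For every bounded-below
genuine $H$-spectrum $X$ and every bounded-below pure $G$-spectrum $Y$, the
$G$-spectrum $(N_H^GX\otimes Y)^\wedge_p$ is complete with respect to the family
of proper subgroups.
\end{thm}

For relative norms we can decide exactly which completion theorems hold. For a
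non-empty family $\Ff$ of subgroups of $G$, let $I(\Ff)\subseteq A(G)$ be the
ideal of elements that restrict to zero on all members of $\Ff$. For
$H,K\le G$, let $K_H$ be the subgroup of $K$ generated by the intersections
$K\cap gHg^{-1}$ with $g\in G$. Let $O^p(K)$ be the smallest normal subgroup of
$K$ of $p$-power index.

\begin{thm}\label{thm:families}
For a finite group $G$, a subgroup $H$ and a non-empty family $\Ff$, the
following are equivalent.
\begin{enumerate}
\item[(a)] For every bounded-below genuine $H$-spectrum $X$, the canonical map
\[
 (N_H^GX)^\wedge_{I(\Ff)}\longrightarrow F(E\Ff_+,N_H^GX)
\]
is an equivalence.
\item[(b)] If a subgroup $K\le G$ and a prime $p$ satisfy $O^p(K)\in\Ff$ and
$K=K_H\cdot O^p(K)$, then $K\in\Ff$.
\end{enumerate}
\end{thm}

Condition (b) holds for every family if $H=e$. It also holds if $\Ff$ consists
of the subgroups of a normal subgroup $M\supseteq H$. In that case we obtain
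\[
 \bigl((N_H^GX)^G\bigr)^\wedge_{I(\Ff)}\simeq\bigl((N_H^GX)^M\bigr)^{hG/M},
\]
which for $H=M=e$ is again the theorem of Nikolaus.

\subsection*{Previously known cases}

For the sphere, Theorem~\ref{thm:main} is due to Carlsson~\cite{Car}, after work
of Lin, Gunawardena and Adams--Gunawardena--Miller~\cite{AGM}. The completion
theorem for the sphere and arbitrary families is due to
Adams--Haeberly--Jackowski--May~\cite{AHJM}. For $Y=N_e^GX$, the case $G=C_p$ was
proved by Lun\o e-Nielsen--Rognes~\cite{LNR} for $X$ of finite type and by
Nikolaus--Scholze~\cite[Theorem~III.1.7]{NS} in general.
Bergsaker--Rognes~\cite{BR} treated all finite groups for $X$ of finite type, and
Nikolaus~\cite{Nik} removed that hypothesis. He also reports further proofs by
Subramanian and by Yang.

Burklund--Subramanian~\cite{BS} and Subramanian~\cite{Sub} prove the Segal
conjecture for inflations of bounded-below spectra whose homology is complete
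at the augmentation ideal of the Steenrod algebra. Such inflations are usually
not pure, and our theorems are complementary to theirs. The introduction
of~\cite{Nik} mentions a relative form of the generalized Segal conjecture in
unpublished work of Yuan. We do not know its statement, and it may overlap with
the case $Y=\Sph$ of Theorem~\ref{thm:relative}.

We do not use the main theorems of~\cite{Car,BR,Nik}. The only case of the
Segal conjecture that enters is the algebraic one for $C_p$, recalled as
Theorem~\ref{thm:singer}. We do use several ideas from this literature.
Section~\ref{sec:reduction} rests on Carlsson's argument with nilpotent Euler
classes. Section~\ref{sec:index} adapts an idea of~\cite{AGM}, which is to
recognize Singer constructions among the invariants of a unipotent group. The
reductions by exactness and Postnikov towers in Section~\ref{sec:vanishing}
follow~\cite{NS,Nik}.

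The main new step is Proposition~\ref{prop:rigid}. For an elementary abelian
group, it shows that the localized Borel cohomology of a pure spectrum, with its
Steenrod operations, is determined by the geometric fixed points. This is a
stable counterpart, for all primes and ranks, of the theorem of
Franz--Puppe~\cite{FP} that Steenrod squares determine the conjugation equation
of a conjugation space~\cite{HHP}. The connection between that equation and
purity was found by Pitsch--Ricka--Scherer~\cite{PRS}. See~\cite{GKP} for spaces
with an action of the Klein four-group.

\subsection*{Application: Norms of Real bordism}

Hu--Kriz~\cite{HK} showed that $\MUR$ is Borel-complete, and
Carrick~\cite{Carrick} extended this to its norms to cyclic $2$-groups. We
obtain a statement for all finite groups, in which the subgroup of order two
need not be central.

\begin{thm}\label{thm:real}
For every finite group $G$ and every subgroup $C_2\le G$ of order two, the
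$I(G)$-completion of $N_{C_2}^G\MUR$ is Borel-complete. If $G$ is a $2$-group,
then $N_{C_2}^G\MUR$ is itself Borel-complete if and only if $G$ is cyclic or
generalized quaternion.
\end{thm}

\subsection*{Notation}

Groups are finite and $G$-spectra are genuine. We often suppress restriction,
inflation and $\Sigma^\infty$. For a normal subgroup $M$ we regard $\Phi^MW$ as
a genuine $G/M$-spectrum. We say that $W$ is \emph{concentrated at} $K$ if
$\Phi^JW=0$ for all $J$ not conjugate to $K$. Connectivity of $G$-spectra is
detected on geometric fixed points. By isotropy separation, a bounded-below
$G$-spectrum has a finite filtration whose layers are bounded below and each
concentrated at one subgroup.

The family of proper subgroups of $G$ is $\Pp=\Pp_G$. A $G$-spectrum $W$ is
\emph{$\Ff$-complete} if $W\to F(E\Ff_+,W)$ is an equivalence, and
$W^{\varphi G}=\Phi^GF(EG_+,W)$. We write $V=V_G$ for the reduced complex regular
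representation, so that $\tE\Pp=S^{\infty V}$.

We use the standard properties of norms from~\cite{HHR} and~\cite[\S9]{BH}, in
particular the distributive law, compatibility with inflation, and the formulas
\begin{equation}\label{eq:norm}
 \Res^G_KN_H^GX\simeq\bigotimes_{KgH}N_{K\cap gHg^{-1}}^K({}^gX),\qquad
 \Phi^MN_H^GX\simeq N_{HM/M}^{G/M}\Phi^{H\cap M}X .
\end{equation}
They imply that norms preserve bounded-below objects.

Homology $\HH_*$ and cohomology $\HH^*$ have coefficients in $\Fp$, and
$\HH_G^*(W)=\HH^*(W_{hG})$. The Steenrod algebra is $\St$. A map of
$\St$-modules is a \emph{Tor-equivalence} if it induces an isomorphism on
$\Tor^{\St}_{*,*}(\Fp,-)$.

\part{The Segal conjecture for pure spectra}

In this part we prove Theorems~\ref{thm:tate}, \ref{thm:main}
and~\ref{thm:relative}. Section~\ref{sec:defect} translates them into a
vanishing statement, which Section~\ref{sec:reduction} reduces to elementary
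abelian groups. Section~\ref{sec:pure} shows that the relevant cohomology does
not distinguish a pure spectrum from a norm. Section~\ref{sec:index} does the
calculation for norms, and Section~\ref{sec:vanishing} combines these results.

\section{Reformulation through the isotropy defect}\label{sec:defect}

Following~\cite[\S3]{Nik}, we call
\[
 \Psi^G(W)=F(\tE\Pp,W)^G\simeq\lim_m\,(S^{-mV}\otimes W)^G
\]
the \emph{isotropy defect} of $W$. It vanishes if and only if $W$ is
$\Pp$-complete. For $G=e$ the family $\Pp$ is empty and $\Psi^e$ is the identity.

\begin{lemma}\label{lem:basic}
The functor $\Psi^G$ preserves limits and has the following properties.
\begin{enumerate}
\item[(i)] It vanishes on spectra induced from a proper subgroup.
\item[(ii)] If $T$ is a finite $G$-spectrum, then
$\Psi^G(W\otimes T)\simeq\Psi^G(W)\otimes\Phi^GT$.
\item[(iii)] If $M$ is normal and $\Phi^KW=0$ whenever $K\not\supseteq M$, then
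$\Psi^G(W)\simeq\Psi^{G/M}(\Phi^MW)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor is corepresented by $\tE\Pp$, which is contractible over proper
subgroups. This gives preservation of limits and, by the Wirthm\"uller
isomorphism, (i). For (ii), use the equivalence
$\tE\Pp\otimes DT\simeq\tE\Pp\otimes D\Phi^GT$, where $D$ denotes the dual.
For (iii), recall that $\Phi^M$ is a localization whose local objects are the
$W$ in question, and that $\Phi^M\tE\Pp_G\simeq\tE\Pp_{G/M}$.
\end{proof}

Let $\Ff$ be a non-empty family. For $a\in I(\Ff)$ we have
$E\Ff_+\otimes\Sph[a^{-1}]=0$. Hence $F(E\Ff_+,W)$ is $I(\Ff)$-complete and
receives a canonical map from $W^\wedge_{I(\Ff)}$.

\begin{prop}\label{prop:criterion}
The map $W^\wedge_{I(\Ff)}\to F(E\Ff_+,W)$ is an equivalence if and only if
$\Psi^K(W)/p=0$ for all subgroups $K\notin\Ff$ and all primes $p$ with
$O^p(K)\in\Ff$.
\end{prop}
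\begin{proof}
Choose generators $a_1,\dots,a_r$ of $I(\Ff)$ and put $T=\bigotimes_i\Sph/a_i$.
The map is an equivalence if and only if $W'=F(\tE\Ff,W\otimes T)$ vanishes.

The spectrum $W'$ is zero over every member of $\Ff$. If $K$ is minimal with
$(W')^K\neq0$, then $\Psi^K(W')=(W')^K$. So $W'=0$ if and only if $\Psi^K(W')=0$
for all $K\notin\Ff$. For such $K$ we have
$\tE\Pp_K\otimes\tE\Ff\simeq\tE\Pp_K$, and Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:koszul}
 \Psi^K(W')\simeq\Psi^K(W)\otimes\bigotimes_i\Sph/\phi_K(a_i),
\end{equation}
where $\phi_K\colon A(G)\to\mathbb Z$ counts $K$-fixed points.

A prime $p$ divides all $\phi_K(a_i)$ if and only if the prime ideal
$\phi_K^{-1}(p\mathbb Z)$ contains $I(\Ff)=\bigcap_{J\in\Ff}\ker\phi_J$, that is,
contains $\ker\phi_J$ for some $J\in\Ff$. By Dress~\cite{Dress}, it contains
$\ker\phi_J$ exactly when $O^p(K)$ and $O^p(J)$ are conjugate. So the primes in
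question are those with $O^p(K)\in\Ff$. They all divide $|K|$, and in particular
the integers $\phi_K(a_i)$ are not all zero. Therefore \eqref{eq:koszul}
vanishes if and only if $\Psi^K(W)/p=0$ for each of these primes.
\end{proof}

In particular, $W^\wedge_{I(G)}$ is the Borel completion of $W$ if and only if
$\Psi^K(W)/p=0$ for all primes $p$ and all non-trivial $p$-subgroups $K$. We
also recall from~\cite{Rag}, as stated in~\cite[\S2]{Nik}, that for
bounded-below $W$ and a non-trivial $p$-subgroup $K$ one has
\begin{equation}\label{eq:rag}
 \Phi^K(W^\wedge_{I(G)})\simeq(\Phi^KW)^\wedge_p .
\end{equation}
Thus Theorem~\ref{thm:tate} follows from Theorem~\ref{thm:main} by applying
$\Phi^G$.

\section{Reduction to elementary abelian groups}\label{sec:reduction}

Fix a prime $p$. Under finite type hypotheses, the next lemma follows from the
inverse limit of Adams spectral sequences of Caruso--May--Priddy~\cite{CMP}.
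The Baire category theorem lets us dispense with those hypotheses.

\begin{lemma}\label{lem:tower}
Let $\{A_m\}\to\{B_m\}$ be a map of towers of bounded-below spectra, with no
uniform bound assumed. If $\colim_m\HH^*B_m\to\colim_m\HH^*A_m$ is a
Tor-equivalence, then $\lim_mA_m\to\lim_mB_m$ is a $p$-adic equivalence.
\end{lemma}
\begin{proof}
First let $\{E_m\}$ be a tower of $\Fp$-vector spaces whose linear duals satisfy
$\colim_mE_m^\vee=0$. The compact group $E_m^\vee$ is the increasing union of the
closed subgroups $\ker(E_m^\vee\to E_{m'}^\vee)$. By Baire's theorem one of them
is open, hence of finite index, and so a later one is the whole group. Thus
$\{E_m\}$ is pro-zero. Applying this to kernels and cokernels, we see that a map
of towers of $\Fp$-vector spaces is a pro-isomorphism if it induces an
isomorphism on the colimits of the duals.

For bounded-below $B$, the bar complex of $\HH^*B$ is the degreewise dual of the
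cobar complex of $\HH_*B$, because $\St$ is of finite type. So
$\Tor^{\St}_{s,t}(\Fp,\HH^*B)$ is the dual of the term $E_2^{s,t}(B)$ of the
Adams spectral sequence. Since Tor commutes with filtered colimits,
$\{E_2^{s,t}(A_m)\}\to\{E_2^{s,t}(B_m)\}$ is a pro-isomorphism for all $s,t$.

Let $\{T_sB\}$ be the canonical Adams tower, with $T_sB=0$ for $s<0$. Its limit
is $B^\wedge_p$ by~\cite[Theorem~6.6]{Bou}. Let $D^s_k$ be the image of
$\pi_kT_{s+1}\to\pi_kT_s$. The derived exact couple consists of natural exact
sequences
\[
 D^{s-2}_{k+1}\to E_2^{s,s+k}\to D^s_k\to D^{s-1}_k\to E_2^{s+1,s+k}.
\]
By induction on $s$ and the five lemma for pro-abelian groups,
$\{D^s_k(A_m)\}_m\to\{D^s_k(B_m)\}_m$ is a pro-isomorphism for all $s,k$.
Letting $s$ vary too, we find that $\{\pi_kT_mA_m\}_m\to\{\pi_kT_mB_m\}_m$ is a
pro-isomorphism. The Milnor sequence now shows that
$\lim_m(A_m)^\wedge_p\to\lim_m(B_m)^\wedge_p$ is an equivalence.
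\end{proof}

For a $G$-spectrum $W$ we define the $\St$-module
\[
 h_G(W)=\colim_m\HH_G^*(S^{-mV}\otimes W).
\]
By the Thom isomorphism, it is obtained from $\HH_G^*(W)$ by inverting the Euler
class of $V$. That class restricts to zero on every proper subgroup.

\begin{prop}\label{prop:frattini}
Let $G/M$ be the largest elementary abelian $p$-quotient of a finite group $G$.
For bounded-below $W$ there is a $p$-adic equivalence
$\Psi^G(W)\to\Psi^{G/M}(\Phi^MW)$.
\end{prop}
\begin{proof}
Let $\Ff$ be the family of subgroups that do not contain $M$. By
Lemma~\ref{lem:basic}(iii) the target is $\Psi^G(\tE\Ff\otimes W)$. Filtering
$E\Ff_+\otimes W$, it suffices to prove $\Psi^G(W)/p=0$ when $W$ is bounded below
and concentrated at some $K\not\supseteq M$.

Suppose that $K$ is not normal, with normalizer $J$. Let $W'$ be the
localization of $\Res_J^GW$ away from the subgroups not containing $K$. The
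adjoint map $W\to\Ind_J^GW'$ is an equivalence on all geometric fixed points, so
Lemma~\ref{lem:basic}(i) applies.

If $K$ is normal, put $Q=G/K$. Then $\Phi^KW$ is a free $Q$-spectrum, and
Lemma~\ref{lem:basic}(iii) and the Adams isomorphism give
\[
 \Psi^G(W)\simeq\lim_m\,(S^{-mV_Q}\otimes\Phi^KW)_{hQ}.
\]
The group $Q$ is not an elementary abelian $p$-group. Hence the Euler class of
$V_Q$ vanishes on all elementary abelian $p$-subgroups, and it is nilpotent by
Quillen's theorem~\cite{Qui}. So $h_Q(\Phi^KW)=0$, and Lemma~\ref{lem:tower}
finishes the proof.
\end{proof}

\section{Pure spectra and their cohomology}\label{sec:pure}

We begin with closure properties. Compare~\cite[\S4]{Hill} for integral
coefficients.

\begin{lemma}\label{lem:closure}
For finite $p$-groups, purity is preserved by sums, tensor products,
restrictions, norms and the functors $\Phi^M$ for normal $M$. In particular,
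$N_e^GX$ is pure for every finite group $G$ and every spectrum $X$.
\end{lemma}
\begin{proof}
By the double coset formula and the distributive law, each operation takes sums
of cells $\Ind_K^GS^{n\rho_K}$ to such sums. This settles the first three cases.
Norms and geometric fixed points are symmetric monoidal. We may therefore apply
them to \eqref{eq:pure} and change base, provided that there are ring maps
$N_H^G\uF\to\uF$ and $\Phi^M\uF\to\uF$.

The first is induced by the multiplication $\Fp^{\otimes G/H}\to\Fp$, since
$N_H^G\uF$ is connective and $\uF$ is the connective cover of $F(EG_+,\Fp)$.
The second is the zeroth Postnikov truncation. Indeed, $\pi_0^{J/M}\Phi^M\uF$ is
the quotient of $\pi_0^J\uF=\Fp$ by the transfers from subgroups not containing
$M$, and these vanish because $J$ is a $p$-group.

For the trivial group every spectrum is pure. The last claim follows from this
and~\eqref{eq:norm}.
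\end{proof}

For the rest of this section, $G$ is an elementary abelian $p$-group of rank
$r\ge0$. Let $\chi=\chi_G\in\HH^{|G|-1}(BG)$ be the Euler class of the reduced
real regular representation, which we orient if $p$ is odd. The Euler class of
$V$ is $\pm\chi^2$. Put
\[
 \Lambda=\Lambda_G=h_G(\Sph)=\HH^*(BG)[\chi^{-1}].
\]

\begin{construction}\label{cons:lambda}
Let $W$ be a bounded-below $G$-spectrum and $Z=\Phi^GW$. For a finite spectrum
$T$ we have $[T,Z]=\colim_m[S^{-mV}\otimes T,W]^G$. A map $T\to Z$ therefore
induces a well-defined map
\[
 h_G(W)\longrightarrow h_G(S^{-mV}\otimes T)\cong h_G(T)=\Lambda\otimes\HH^*T.
\]
Passing to the limit over all $T\to Z$ gives
\[
 \lambda\colon h_G(W)\longrightarrow
 \lim_{T\to Z}\Lambda\otimes\HH^*T=\Hom(\HH_*Z,\Lambda).
\]
By construction $\lambda$ is natural, $\Lambda$-linear, $\St$-linear and
compatible with external products. Let $\Fil^n$ consist of the homomorphisms
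that vanish on $\HH_{<n}Z$. This is a separated decreasing filtration by
$\St$-submodules, and $\St$ acts on $\Fil^n/\Fil^{n+1}=\Hom(\HH_nZ,\Lambda)$
through its action on $\Lambda$.
\end{construction}

Part (ii) of the following lemma is our version of the conjugation equation.

\begin{lemma}\label{lem:frame}
Let $Y$ be bounded below and pure, and let $Z=\Phi^GY$. A splitting
\eqref{eq:pure} determines linear maps $\sigma\colon\HH^nZ\to\HH_G^{n|G|}(Y)$
with the following properties.
\begin{enumerate}
\item[(i)] They induce an isomorphism $\Lambda\otimes\HH^*Z\cong h_G(Y)$, under
which $\HH^*(BG)\otimes\HH^*Z$ corresponds to the image of $\HH_G^*(Y)$.
\item[(ii)] For $z\in\HH^nZ$ we have
$\lambda\sigma(z)\equiv\chi^n\otimes z\pmod{\Fil^{n+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_n$ be the set of indices with $K_i=G$ and $n_i=n$. Apply $\Phi^G$ to
\eqref{eq:pure} and change base along $\Phi^G\uF\to\Fp$. This identifies $I_n$
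with a basis of $\HH_nZ$. In particular $I_n$ is empty for $n\ll0$. A class
$z\in\HH^nZ$ is a function $I_n\to\Fp$. It defines a module map
$\uF\otimes Y\to\uF\otimes S^{n\rho_G}$ which is multiplication by $z(i)$ on the
summand $i\in I_n$ and zero on the other summands. Let
$\tilde z\colon Y\to\uF\otimes S^{n\rho_G}$ be its restriction to $Y$. We put
$\sigma(z)=\tilde z^*\iota$, where $\iota$ is the product of the fundamental
class in $\HH_G^0(\uF)$ with the Thom class.

The splitting writes $\HH_G^*(Y)$ as a product. The factors with $K_i\ne G$ are
killed by $\chi$. In degree $d$ the others contribute
\[
 \prod_n\HH^{d-n|G|}(BG)^{I_n}=\bigoplus_n\HH^{d-n|G|}(BG)\otimes\HH^nZ,
\]
because only finitely many $n$ occur and $\HH^*(BG)$ is of finite type. This
proves (i).

The spectrum $\Phi^G(\uF\otimes S^{n\rho_G})$ is $n$-connective. Its $n$-th
homology is $\Fp$, generated by the unit, and the dual generator pulls back to
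$z$ under $\Phi^G\tilde z$. By naturality of $\lambda$ for $\tilde z$ and for
the unit $S^{n\rho_G}\to\uF\otimes S^{n\rho_G}$, claim (ii) reduces to the case
of the Thom class of $S^{n\rho_G}$. There it is the definition of the Euler
class.
\end{proof}

We will show that the higher terms in (ii) do not depend on $Y$. This rests on
the following bound.

\begin{lemma}\label{lem:primitive}
Let $j>0$ and $\theta\in\Lambda^{-j}$. If $a\theta=0$ for all homogeneous
$a\in\St$ with $0<|a|<j|G|$, then $\theta=0$.
\end{lemma}
\begin{proof}
We may assume $r\ge1$, and we choose a counterexample with $j$ minimal. Let
$x_1,\dots,x_r$ be the polynomial generators of $\HH^*(BG)$. Their degree is
$\epsilon=1$ if $p=2$ and $\epsilon=2$ otherwise. Put
$\Lambda'=\Fp[x_1,\dots,x_r][\chi^{-1}]$. We use twice that the Moore determinant
$\det(x_l^{p^i})_{0\le i<r,\,1\le l\le r}$ is non-zero.

For $p=2$ we have $\Lambda=\Lambda'$. For odd $p$, the ring $\Lambda$ is exterior
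over $\Lambda'$ on classes $u_l$ with $\beta u_l=x_l$. The Milnor primitive $Q_i$
acts as $\sum_lx_l^{p^i}\partial/\partial u_l$, and for $0\le i<r$ its degree is
$2p^i-1<p^r$. These operations kill $\theta$, so all
$\partial\theta/\partial u_l$ vanish. In either case $\theta\in\Lambda'$, and in
particular $j\ge\epsilon$.

The Milnor basis element dual to $\xi_i$ acts on $\Lambda'$ as the derivation
$\sum_lx_l^{p^i}\partial/\partial x_l$. For $1\le i\le r$ its degree is
$\epsilon(p^i-1)<jp^r$. Hence all $\partial\theta/\partial x_l$ vanish. Clearing
denominators by a power of $\chi^p$, we find that $\theta=\eta^p$ for some
non-zero $\eta\in\Lambda'$ of degree $-j/p$.

Write $P^k$ for the reduced powers, or for $\mathrm{Sq}^k$ if $p=2$. Since
$P^{pk}(\eta^p)=(P^k\eta)^p$, the class $\eta$ is killed by all $P^k$ with
$0<|P^k|<(j/p)|G|$. For odd $p$ it is also killed by $\beta$. So it is killed by
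all operations in that range of degrees, contradicting the minimality of $j$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $Y$ and $Y'$ be bounded-below pure $G$-spectra, with given equivalences
$\Phi^GY\simeq Z\simeq\Phi^GY'$. Choose $\sigma$ and $\sigma'$ as in
Lemma~\ref{lem:frame}. Then
\[
 \lambda\sigma=\lambda\sigma'\colon\HH^*Z\longrightarrow\Hom(\HH_*Z,\Lambda).
\]
\end{prop}
\begin{proof}
Let $s$ and $s'$ be the $\Lambda$-linear extensions of the two maps to
$\Lambda\otimes\HH^*Z$, and put $\delta=s-s'$. We show by induction on $j\ge1$
that $\delta(\HH^nZ)\subseteq\Fil^{n+j}$ for all $n$. The case $j=1$ is
Lemma~\ref{lem:frame}(ii).

Assume the claim for $j$, and let $z\in\HH^nZ$. As $\delta(z)$ has degree $n|G|$,
its class in $\Fil^{n+j}/\Fil^{n+j+1}$ is $\chi^n\theta$ for a homomorphism
\[
 \theta\colon\HH_{n+j}Z\longrightarrow\Lambda^{-j}.
\]
Let $a\in\St$ be homogeneous with $|a|<j|G|$. The image of $\HH_G^*(Y)$ in
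$h_G(Y)$ is an $\St$-submodule, and likewise for $Y'$. So
Lemma~\ref{lem:frame}(i) gives finite expansions
\[
 a\,s(z)=\sum_is(c_i),\qquad a\,s'(z)=\sum_is'(c_i'),\qquad
 c_i,c_i'\in\HH^{|a|-(i-n)|G|}(BG)\otimes\HH^iZ .
\]
The terms with $i\ge n+j$ vanish for degree reasons. Comparing leading terms by
Lemma~\ref{lem:frame}(ii) shows that the terms with $i<n$ vanish, and that
$c_n=\chi^{-n}a(\chi^n)\otimes z$.

By the inductive hypothesis, $a\delta(z)$ and all $\delta(c_i')$ lie in
$\Fil^{n+j}$. Hence so does $\sum_{n\le i<n+j}s(c_i-c_i')$, and comparing leading
terms again gives $c_i=c_i'$ for all $i$. For $i>n$ we have
$\delta(c_i)\in\Fil^{n+j+1}$. Therefore
\[
 a\,\delta(z)=\sum_i\delta(c_i)\equiv\chi^{-n}a(\chi^n)\,\delta(z)
 \pmod{\Fil^{n+j+1}} .
\]
This says that $a(\chi^n\theta)=a(\chi^n)\theta$ whenever $|a|<j|G|$. By the
Cartan formula and induction on $|a|$, every value of $\theta$ is killed by all
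$a$ with $0<|a|<j|G|$. Lemma~\ref{lem:primitive} gives $\theta=0$, which
completes the induction.
\end{proof}

We need this with one extra tensor factor.

\begin{cor}\label{cor:rigid}
Let $Y$ and $Y'$ be as in Proposition~\ref{prop:rigid}, and let $R$ be the
inflation of $N_e^Q\Fp$ along a surjection $G\to Q$. Then $\lambda$ is injective
on $h_G(R\otimes Y)$ and on $h_G(R\otimes Y')$, and the two images in
$\Hom(\HH_*(\Fp\otimes Z),\Lambda)$ coincide.
\end{cor}
\begin{proof}
The $Q$-spectrum $N_e^Q\Fp$ is pure, and the cohomology of its geometric fixed
points is $\St$. The splittings \eqref{eq:pure} write each of $\Fp\otimes R$ and
$\Fp\otimes Y$, as an $\Fp$-module with $G$-action, as the sum of a bounded-below
module with trivial action and of modules induced from proper subgroups. Tensor
these decompositions together. Since $\St$ is of finite type, the proof of
Lemma~\ref{lem:frame}(i) gives an isomorphism
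\[
 \Lambda\otimes\St\otimes\HH^*Z\cong h_G(R\otimes Y),\qquad
 b\otimes z\longmapsto\sigma(b)\times\sigma(z).
\]
The map $\lambda$ sends this class to $\lambda\sigma(b)\times\lambda\sigma(z)$,
which by Proposition~\ref{prop:rigid} is the same for $Y$ and $Y'$. Its leading
term is $\pm\chi_Q^{|b|}\chi_G^{|z|}\otimes b\otimes z$. Both Euler classes are
units in $\Lambda$, so $\lambda$ is injective.
\end{proof}

\section{Norms of index \texorpdfstring{$p$}{p}}\label{sec:index}

Let $G$ be an elementary abelian $p$-group and $H$ a subgroup of index $p$. Let
$\Ll$ be the set of complements of $H$. Then $\Ff_H=\{e\}\cup\Ll$ is the family
of subgroups that meet $H$ trivially, and $N_H^G(EH_+)\simeq(E\Ff_H)_+$.

Inspection of fixed points shows that the cofiber of $EG_+\to(E\Ff_H)_+$ is the
sum over $L\in\Ll$ of the cofibers of $EG_+\to E(G/L)_+$. For every $G$-spectrum
$W$ we get a natural fiber sequence
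\begin{equation}\label{eq:boundary}
 \bigl((E\Ff_H)_+\otimes W\bigr)^G\longrightarrow
 \bigoplus_{L\in\Ll}(\Phi^LW)_{hG/L}\xrightarrow{\ \partial\ }\Sigma W_{hG}.
\end{equation}
The component $\partial_L$ arises by taking $G/L$-orbits of the boundary map
$\Phi^LW\to\Sigma W_{hL}$. Apply this to $S^{-mV}\otimes W$ and note that
$V_G^L=V_{G/L}$. In the colimit we obtain an $\St$-linear map
\[
 \partial^*=(\partial_L^*)\colon\Sigma h_G(W)\longrightarrow
 \bigoplus_{L\in\Ll}h_{G/L}(\Phi^LW).
\]
We will show that this is a Tor-equivalence when $W$ is a norm from $H$. The
case $H=e$ is our external input.

\begin{thm}[Adams--Gunawardena--Miller, Lun\o e-Nielsen--Rognes]\label{thm:singer}
For every bounded-below spectrum $B$, the map
$\partial^*\colon\Sigma h_{C_p}(N_e^{C_p}B)\to\HH^*B$ is a Tor-equivalence.
\end{thm}
\begin{proof}
The source is the continuous cohomology of $(B^{\otimes p})^{tC_p}$, and the map
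is induced by the Tate diagonal. If $\HH_*B$ is of finite type, then
\cite[\S5]{LNR} identifies it with the evaluation map $R_+(\HH^*B)\to\HH^*B$ of
the Singer construction. That map is a Tor-equivalence by
\cite[Theorem~1.3]{AGM}; see also~\cite[\S3]{LNR}.

For any bounded-below $B$, the external Steenrod power gives a natural
isomorphism $\Lambda_{C_p}\otimes\HH^*B\cong h_{C_p}(N_e^{C_p}B)$. Now $\HH^*B$
is the filtered colimit of the $\HH^*B'$ over all maps $B\to B'$ such that
$\bigoplus_k\pi_kB'$ is a finite $p$-group. So the map for $B$ is the filtered
colimit of the maps for these $B'$, which are Tor-equivalences.
\end{proof}

Fix $C\in\Ll$, so that $G=H\times C$. Embed $G$ in the wreath product
$\Gamma=H^p\rtimes C$ using the diagonal of $H$. Let $\widetilde G\le\Gamma$ be
generated by $G$ and the tuples $(0,h,2h,\dots,(p-1)h)$ for $h\in H$.
Conjugation by such a tuple fixes $H$ and adds $\pm h$ to a chosen generator of
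$C$. Thus $G$ is normal in $\widetilde G$, and the $p$-group
\[
 U=\widetilde G/G\cong H
\]
permutes $\Ll$ simply transitively. Let $t$ be the polynomial generator of
$\HH^*(BC)$, which we also regard as a class for $G$ and for $\Gamma$.

\begin{lemma}\label{lem:wreath}
Every $\HH^*(BG)[t^{-1}]$-module with a semilinear $U$-action is free over
$\Fp[U]$. For every bounded-below spectrum $B$ with $H$-action, restriction is
an isomorphism
\[
 \HH_\Gamma^*(B^{\otimes p})[t^{-1}]\xrightarrow{\ \cong\ }
 \bigl(\HH_G^*(B^{\otimes p})[t^{-1}]\bigr)^U .
\]
\end{lemma}
\begin{proof}
Let $x_i$ be the polynomial generators of $\HH^*(BH)$. For odd $p$, let $u_i$
and $v$ be the classes of degree one with $\beta u_i=x_i$ and $\beta v=t$. The
group $U$ fixes $t$ and $v$, and acts by all substitutions
\[
 x_i\mapsto x_i+c_it,\qquad u_i\mapsto u_i+c_iv\qquad(c_i\in\Fp).
\]
Since $\sum_{c\in\Fp}(y+c)^{p-1}=-1$, the element
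$\omega=\prod_i\bigl(-(x_i/t)^{p-1}\bigr)$ satisfies $\sum_{g\in U}g\omega=1$.
So the identity of any semilinear module is the trace of multiplication by
$\omega$. By Higman's criterion the module is projective over $\Fp[U]$, hence
free. It follows that taking $U$-invariants is exact on semilinear modules.

Both sides of the restriction map depend only on $\Fp\otimes B$. We regard them
as functors of an arbitrary bounded-below complex $D$ of $\Fp[H]$-modules, with
tensor powers taken over $\Fp$. For a cofiber sequence $D'\to D\to D''$, the
power $D^{\otimes p}$ has a finite filtration with outer layers
$(D')^{\otimes p}$ and $(D'')^{\otimes p}$. The other layers are induced from
$H^p$, so $t$ kills their $\Gamma$- and $G$-cohomology. Hence both functors take
cofiber sequences to long exact sequences. By connectivity, their values on $D$
are the colimits of their values on the truncations $\tau_{\le n}D$.

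We may thus assume that $D$ is a module in degree zero. As the augmentation
ideal of $\Fp[H]$ is nilpotent, we may further assume that $D=\bigoplus_I\Fp$
with trivial action. Then $D^{\otimes p}$ is the sum of $\bigoplus_I\Fp$ and a
module induced from $H^p$. So the map for $D$ is the map for $\Fp$ tensored with
$\prod_I\Fp$, and we are left with $D=\Fp$.

The module $\HH^*(B\Gamma)[t^{-1}]$ is free over $\Lambda_C$ on the external
powers of the monomials in $\HH^*(BH)$. These restrict on $G$ to the total
Steenrod powers~\cite[Chapter~VII]{SE}. Up to units of $\Lambda_C$, the latter
are the corresponding monomials in
\[
 y_i=x_i^p-t^{p-1}x_i,\qquad w_i=u_i-t^{-1}vx_i,
\]
where the $w_i$ are omitted for $p=2$. On the other hand, $\HH^*(BG)[t^{-1}]$ is
polynomial on the $x_i$ and exterior on the invariant classes $w_i$ over
$\Lambda_C$. Its $U$-invariants are therefore free over $\Lambda_C$ on the
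monomials in the $y_i$ and $w_i$. This proves the lemma.
\end{proof}

\begin{prop}\label{prop:norm}
If $W=N_H^GX$ for a bounded-below $H$-spectrum $X$, then $\partial^*$ is a
Tor-equivalence.
\end{prop}
\begin{proof}
By \eqref{eq:norm}, $W$ is the restriction of the genuine $\Gamma$-spectrum
$X^{\otimes p}=N_{H^p}^\Gamma(\mathrm{pr}_1^*X)$. Likewise $V_G$ is the
restriction of $V_H^{\oplus p}\oplus V_C$, and $\Ff_H$ is a family of subgroups
of $\widetilde G$. Hence $U$ acts on the sequences \eqref{eq:boundary} for the
spectra $S^{-mV}\otimes W$, and $\partial^*$ is a $U$-equivariant map of
$\St$-modules. Its source is free over $\Fp[U]$ by Lemma~\ref{lem:wreath}. Its
target is free because $U$ permutes the summands simply transitively.

Let $\mathfrak m\subset\Fp[U]$ be the augmentation ideal. If $P$ is an
$\St$-module with a commuting $U$-action, free over $\Fp[U]$, then there are
natural $\St$-linear isomorphisms
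\[
 \mathfrak m^iP/\mathfrak m^{i+1}P\cong
 \mathfrak m^i/\mathfrak m^{i+1}\otimes P_U\cong
 \mathfrak m^i/\mathfrak m^{i+1}\otimes P^U.
\]
As $\mathfrak m$ is nilpotent, it suffices to show that $\partial^*$ is a
Tor-equivalence on $U$-invariants. The invariants of the target project
isomorphically onto the summand indexed by $C$. Since $G/C=H$ and $\Phi^CW=X$, we
have to consider
\begin{equation}\label{eq:invariants}
 \partial_C^*\colon\Sigma h_G(W)^U\longrightarrow h_H(X).
\end{equation}

Put $X_m=S^{-mV_H}\otimes X$ and $B_m=(X_m)_{hH}$. Then
$h_H(X)=\colim_m\HH^*B_m$ and $h_G(W)=\colim_m\HH_G^*(X_m^{\otimes p})[t^{-1}]$.
Moreover $(X_m^{\otimes p})_{h\Gamma}=(B_m^{\otimes p})_{hC}$. So
Lemma~\ref{lem:wreath} gives an isomorphism of $\St$-modules
\[
 \colim_mh_C(N_e^CB_m)\cong h_G(W)^U .
\]
To identify the map, write $D_l(B)=\Sigma(S^{-lV_C}\otimes B^{\otimes p})_{hC}$
for a spectrum $B$. The boundary map of $S^{-lV_C}\otimes N_e^CB$ is a natural
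transformation $B\to D_l(B)$. As a genuine $C$-spectrum with $H$-action,
$N_H^GX_m$ is obtained by applying $N_e^C$ to the spectrum with $H$-action
underlying $X_m$. By naturality, the composite
\[
 B_m=(X_m)_{hH}\xrightarrow{\ \partial_C\ }D_l(X_m)_{hH}
 \longrightarrow D_l\bigl((X_m)_{hH}\bigr)
\]
is therefore the boundary map for $B_m$. The second arrow is the map from
$G$-orbits to $\Gamma$-orbits, which induces restriction on cohomology. Thus
\eqref{eq:invariants} is the colimit of the maps
$\partial^*\colon\Sigma h_C(N_e^CB_m)\to\HH^*B_m$. These are Tor-equivalences by
Theorem~\ref{thm:singer}.
\end{proof}

\section{The vanishing of the defect}\label{sec:vanishing}

The two previous sections combine to settle one case, to which all others will
be reduced.

\begin{lemma}\label{lem:key}
Let $G$ be an elementary abelian $p$-group, $H$ a subgroup of index $p$, and $Y$
a bounded-below pure $G$-spectrum. Then
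$\Psi^G\bigl(N_H^G(EH_+\otimes\Fp)\otimes Y\bigr)/p=0$.
\end{lemma}
\begin{proof}
Let $R=N_H^G\Fp$ be the norm of the inflation of $\Fp$ to $H$. It is also the
inflation of $N_e^{G/H}\Fp$. Put $W=R\otimes Y$. We have to show that
$\Psi^G((E\Ff_H)_+\otimes W)/p=0$. By \eqref{eq:boundary} and
Lemma~\ref{lem:tower}, it is enough that $\partial^*$ be a Tor-equivalence for $W$.

Put $Z=\Phi^GY$ and $Y'=N_e^GZ$. Then
\[
 W'=R\otimes Y'\simeq N_H^G(\Fp\otimes N_e^HZ),
\]
so $\partial^*$ is a Tor-equivalence for $W'$ by Proposition~\ref{prop:norm}.

Let $L\in\Ll$. The map $\partial_L$ is a natural transformation of exact
functors. It therefore commutes with the maps $S^{-mV}\otimes T\to W$ of
Construction~\ref{cons:lambda} and with tensoring by the finite spectrum $T$.
Applying $\Phi^L$ to these maps gives the maps that define $\lambda$ for the
$G/L$-spectrum $\Phi^LW$. So we have a commutative square
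\[
\begin{tikzcd}
 \Sigma h_G(W)\arrow[r,"\partial_L^*"]\arrow[d,"\lambda"']
 &h_{G/L}(\Phi^LW)\arrow[d,"\lambda"]\\
 \Hom(\HH_*(\Fp\otimes Z),\Sigma\Lambda_G)\arrow[r]
 &\Hom(\HH_*(\Fp\otimes Z),\Lambda_{G/L})
\end{tikzcd}
\]
whose lower map is induced by $\partial_L^*$ for the sphere. There is a square
for $W'$ with the same lower row.

Corollary~\ref{cor:rigid} applies to the left column, with $Q=G/H$. It also
applies to the right column, for the group $G/L$ and $Q=e$, because $\Phi^LR$ is
the inflation of $\Fp$ and the spectra $\Phi^LY$ and $\Phi^LY'$ are pure by
Lemma~\ref{lem:closure}. So all vertical maps are injective, and their images
are the same for $W$ and $W'$. Consequently the maps $\partial^*$ for $W$ and
$W'$ are isomorphic as maps of $\St$-modules.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $G$ be a finite group, $H$ a normal subgroup of index $p$, and $G/M$ the
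largest elementary abelian $p$-quotient. Let $X$ be a bounded-below $H$-spectrum
and $Y$ a bounded-below $G$-spectrum such that $\Phi^MY$ is pure. Then
\[
 \Psi^G(N_H^GX\otimes Y)/p=0 .
\]
\end{prop}
\begin{proof}
We have $M\le H$. By Proposition~\ref{prop:frattini} and \eqref{eq:norm}, we may
assume that $G$ is elementary abelian and $Y$ is pure. We argue by induction on
$|G|$, and write $D(X)=\Psi^G(N_H^GX\otimes Y)$.

The functor $D$ is exact. Indeed, a cofiber sequence $X'\to X\to X''$ gives a
finite filtration of $N_H^GX$ with outer layers $N_H^GX'$ and $N_H^GX''$. The
other layers are induced from $H$, and they remain so after tensoring with $Y$.

We may therefore assume that $X$ is concentrated at a subgroup $K\le H$. By
\eqref{eq:norm}, the geometric fixed points of $N_H^GX$ then vanish at all
subgroups not containing $K$. Lemma~\ref{lem:basic}(iii) gives
\[
 D(X)\simeq\Psi^{G/K}\bigl(N_{H/K}^{G/K}\Phi^KX\otimes\Phi^KY\bigr).
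\]
If $K\ne e$, this vanishes mod $p$ by induction, since $\Phi^KY$ is pure.

It remains to treat $X=EH_+\otimes B$, where $B$ is a bounded-below spectrum
with $H$-action. By \eqref{eq:norm}, the connectivity of the maps
\[
 N_H^G(EH_+\otimes B)\otimes Y\longrightarrow
 N_H^G(EH_+\otimes\tau_{\le n}B)\otimes Y
\]
tends to infinity with $n$. As $\Psi^G$ preserves limits and $D$ is exact, we
may assume that $B$ is a $\mathbb Z[H]$-module in degree zero. Exactness also
gives $D(X/p)\simeq D(X)/p$, so $D(X)/p$ vanishes if $D(X/p)/p$ does. The two
homotopy groups of $B/p$ are $\Fp[H]$-modules, and they have finite filtrations
with trivial action on the quotients. We are thus reduced to
$B=\bigoplus_I\Fp$ with trivial action.

In this case the distributive law writes $N_H^GX\otimes Y$ as the sum of a
spectrum induced from $H$ and
\[
 N_H^G(EH_+\otimes\Fp)\otimes\bigoplus_IY .
\]
The spectrum $\bigoplus_IY$ is bounded below and pure, so Lemma~\ref{lem:key}
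applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Choose a normal subgroup $H'\supseteq H$ of index $p$. Then
$N_H^GX\simeq N_{H'}^GN_H^{H'}X$. By Lemma~\ref{lem:closure} and
Proposition~\ref{prop:vanishing}, the spectrum $\Psi^G(N_H^GX\otimes Y)$ vanishes
$p$-adically. The claim follows because $\Psi^G$ commutes with $p$-completion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tate} and~\ref{thm:main}]
Let $K\le G$ be a non-trivial $p$-subgroup. The restriction of $Y$ to $K$ is pure
by Lemma~\ref{lem:closure}. Theorem~\ref{thm:relative} with $H=e$ and $X=\Sph$
gives $\Psi^K(Y)/p=0$. Theorem~\ref{thm:main} now follows from
Proposition~\ref{prop:criterion}, and Theorem~\ref{thm:tate}
from~\eqref{eq:rag}.
\end{proof}

\begin{remark}
Neither hypothesis on $Y$ can be omitted, even for $G=C_p$. The inflation of
$\Fp$ is bounded below, but $\Fp\to\Fp^{tC_p}$ is not a $p$-completion. The
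spectrum $\tE\Pp\otimes KU$ is pure, since its tensor product with $\uF$ is zero.
Its geometric fixed points are $KU$, while its Tate construction vanishes.
\end{remark}

\part{Families and Real bordism}

We now prove Theorems~\ref{thm:families} and~\ref{thm:real}. The first uses
Proposition~\ref{prop:vanishing} with $Y=\Sph$ and arbitrary $X$. The second uses
Theorem~\ref{thm:main} for pure spectra that are not norms from the trivial
group.

\section{Completion at a family}

For $K\le G$, choose representatives $g_i$ of the double cosets
$K\backslash G/H$ and put $J_i=K\cap g_iHg_i^{-1}$. The $K$-conjugates of the
$J_i$ generate $K_H$. By \eqref{eq:norm},
\begin{equation}\label{eq:restricted}
 \Res_K^GN_H^GX\simeq\bigotimes_iN_{J_i}^K({}^{g_i}X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Assume (b). Let $K\notin\Ff$ and $O^p(K)\in\Ff$. Then $K_H\cdot O^p(K)$ is a
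proper normal subgroup of $K$ of $p$-power index, so it lies in a normal
subgroup $K'$ of index $p$. All $J_i$ are contained in $K'$. Hence
\eqref{eq:restricted} is the norm from $K'$ to $K$ of the bounded-below spectrum
$\bigotimes_iN_{J_i}^{K'}({}^{g_i}X)$. Proposition~\ref{prop:vanishing} gives
$\Psi^K(N_H^GX)/p=0$, and (a) follows from Proposition~\ref{prop:criterion}.

Conversely, suppose that $K\notin\Ff$, that $O^p(K)\in\Ff$ and that
$K=K_H\cdot O^p(K)$. Consider the connective $H$-spectrum
\[
 X=\bigoplus_{J\le H}\Ind_J^H\tE\Pp_J,
\]
where $\tE\Pp_e=S^0$. Its restriction to any $J\le H$ has $\tE\Pp_J$ as a
retract. So \eqref{eq:restricted} has the retract
$W=\bigotimes_iN_{J_i}^K\tE\Pp_{J_i}$. By \eqref{eq:norm}, the spectrum
$\Phi^JW$ is $\Sph$ if $J\supseteq K_H$ and zero otherwise.

Let $K/M$ be the largest elementary abelian $p$-quotient of $K$. Since
$M\supseteq O^p(K)$, the only subgroup of $K$ that contains both $M$ and $K_H$
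is $K$. Thus $\Phi^MW$ is concentrated at the whole group $K/M$, and
$\Psi^{K/M}(\Phi^MW)\simeq\Sph$ by Lemma~\ref{lem:basic}(iii).
Proposition~\ref{prop:frattini} gives $\Psi^K(W)/p\simeq\Sph/p\ne0$. By
Proposition~\ref{prop:criterion}, (a) fails for this $X$.
\end{proof}

\section{Real bordism}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The $C_2$-spectrum $\underline{\mathbb F}_2$ is Real oriented. Hence
$\underline{\mathbb F}_2\otimes\MUR$ is a free module on the monomials in classes
of degrees $i\rho_{C_2}$ for $i\ge1$, see~\cite[\S5]{HHR}. So $\MUR$ is pure. By
\eqref{eq:norm}, the restriction of $Y=N_{C_2}^G\MUR$ to a Sylow subgroup is a
tensor product of norms of $\MUR$ from subgroups of order two and norms of $MU$
from the trivial group. Thus $Y$ is connective, and it is pure by
Lemma~\ref{lem:closure}. Theorem~\ref{thm:main} gives the first claim.

Now let $G$ be a $2$-group. By the first claim and \eqref{eq:rag}, $Y$ is
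Borel-complete if and only if $\Phi^KY$ is $2$-complete for all $K\neq e$. If $G$
is cyclic or generalized quaternion, then $C_2$ is its only subgroup of order
two. Every $K\neq e$ then contains $C_2$, and $\Phi^KY\simeq MO^{\otimes[G:K]}$
is $2$-complete.

Otherwise $G$ has more than one subgroup of order two. One of them, say $K$, is
not conjugate to $C_2$: take any other one if $C_2$ is central, and a central one
if it is not. Then $\Phi^KY$ is a tensor power of $MU$, which is not
$2$-complete.
\end{proof}

\begin{example}
A conjugation space $X$ of finite type is pure by~\cite{PRS}. So
Theorem~\ref{thm:tate} gives
$(\Sigma^\infty_+X)^{tC_2}\simeq(\Sigma^\infty_+X^{C_2})^\wedge_2$, with no bound
on the dimension of $X$. For complex conjugation on $BU(n)$ this reads
\[
 \bigl(\Sigma^\infty_+BU(n)\bigr)^{tC_2}\simeq
 \bigl(\Sigma^\infty_+BO(n)\bigr)^\wedge_2 .
\]
By Lemma~\ref{lem:closure}, the first claim of Theorem~\ref{thm:real} also holds
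with $\MUR$ replaced by $\Sigma^\infty_+X$ or $\MUR\otimes\Sigma^\infty_+X$.
\end{example}

\end{document}
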